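\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title{A Locating Game and the Randomized Complexity of Bipartite Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bipartite form of the Yao--Karp conjecture says that every nontrivial monotone property of $p\times q$ bipartite graphs needs $\Omega(pq)$ randomized queries. For $p\le q$ the best general bound, due to Sun and Wang, is $\Omega(\max\{q,p\sqrt q\})$. When $p\le\sqrt q$ this is the trivial bound $\Omega(q)$, which leaves open whether the number of queries per vertex of the large side must grow with $p$ at all. We show that it must: every such property needs $\Omega(q\,p^{1/3})$ queries. This improves the known bound whenever $1\ll p\ll q^{3/4}$.

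Like Gilmer, Kouck\'y and Saks, we replace the function by a game in which one player maintains an array against an order she does not control, and the other must locate entries of it. We determine the cost of this game up to a constant factor. The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A Locating Game}

An \emph{array} is a $0/1$ matrix with $q$ columns. The \emph{weight} of a column is its number of 1's. A \emph{shuffle} of an array is obtained by permuting its columns.

Bob knows an array $x$ and has query access to an unknown shuffle $y$ of it. His randomized algorithm \emph{locates} $x$ if, for every shuffle $y$ and every nonzero column of $y$, it reads a 1 in that column with probability at least $1/3$. Let $\loc(x)$ be the least $T$ for which some algorithm locates $x$ and never makes more than $T$ queries.

The game $G(p,q,\Delta)$ has integer parameters with $1\le\Delta\le p\le q\Delta$. Alice begins by choosing a $p\times q$ array with no zero row, in which every column has weight at most $\Delta$. She is then given a permutation $\sigma_1,\ldots,\sigma_p$ of the rows, one element at a time. When $\sigma_i$ arrives, for $i<p$, that row is deleted. Alice may then \emph{erase} any columns she likes, that is, replace them by zero columns. She may not leave a surviving row without a 1, and erasures are permanent.

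A \emph{protocol} is a deterministic strategy for Alice. Its \emph{cost} is the maximum of $\loc(x)$ over all permutations and all arrays $x$ that she holds at the start or after one of her moves. We write $C(p,q,\Delta)$ for the minimum cost of a protocol.

Here is a simple protocol. Split the rows into $\lceil p/\Delta\rceil$ blocks of size at most $\Delta$. Alice devotes one column to each block, with 1's in the rows of that block. She leaves the other columns zero and never erases. Bob reads one surviving row from each block that still has one, and so finds every nonzero column. The cost is at most $q\lceil p/\Delta\rceil$.

Alice might hope to do better by letting her columns overlap. A row that meets every nonzero column serves Bob as an index, and when that row is deleted she can erase columns until another row serves the same purpose. We show that such strategies gain at most a constant factor.

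\begin{theorem}\label{thm:game}
$\displaystyle \frac{pq}{1272\,\Delta}\le C(p,q,\Delta)\le q\Big\lceil\frac p\Delta\Big\rceil$.
\end{theorem}

\subsection{Connection to the Yao--Karp Conjecture}

A \emph{property} of $p\times q$ bipartite graphs is a function $f:\{0,1\}^{p\times q}\to\{0,1\}$ that is invariant under permutations of the rows and permutations of the columns. It is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$, and \emph{nontrivial} if it is not constant. Let $R(f)$ be the least $T$ such that some randomized algorithm makes at most $T$ queries on every run and computes $f$ with error at most $1/3$ on every input.

\begin{conjecture}[Yao--Karp, bipartite form]\label{conj:yk}
Every nontrivial monotone property of $p\times q$ bipartite graphs has $R(f)=\Omega(pq)$.
\end{conjecture}

The bound $\Omega(q)$ is easy. For $p\le\sqrt q$, no general bound that we know of improves on it. So even the following weak form of the conjecture was left open.

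\begin{ques}\label{ques:main}
Is there a $\delta>0$ such that $R(f)=\Omega(q\,p^{\delta})$ for all $p\le q$ and all nontrivial monotone properties $f$ of $p\times q$ bipartite graphs?
\end{ques}

A fast algorithm for a property gives Alice a cheap protocol with light columns.

\begin{proposition}\label{prop:connection}
Let $f$ be a nontrivial monotone property of $p\times q$ bipartite graphs, and put $d=R(f)/q$. Then $C(p',q,\Delta)\le R(f)$ for some $p'>p/2$ and some $\Delta\le 864\,d^2$.
\end{proposition}

Together with Theorem~\ref{thm:game} this gives $d>p/(2\cdot1272\cdot864\,d^2)$. Since $2\cdot1272\cdot864<131^3$, we obtain our main result, which answers Question~\ref{ques:main}.

\begin{theorem}\label{thm:main}
For all $p$ and $q$, every nontrivial monotone property $f$ of $p\times q$ bipartite graphs satisfies
\[
R(f)\ge \frac{q\,p^{1/3}}{131}.
\]
\end{theorem}

By truncation, the bound also holds, with another constant, for the expected cost of zero-error algorithms.

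\subsection{Background on the Conjecture}

For deterministic algorithms the bipartite problem was solved by Yao \cite{yao88}, who showed that all $pq$ entries must be read in the worst case. For randomized algorithms and $n$-vertex graphs, the first superlinear bound is also Yao's \cite{yao91}. King \cite{king} raised it to $\Omega(n^{5/4})$ and Hajnal \cite{hajnal} to $\Omega(n^{4/3})$, and Chakrabarti and Khot \cite{ck} gained a factor $\log^{1/3}n$. These proofs rest on graph packing. O'Donnell, Saks, Schramm and Servedio \cite{osss} proved an $\Omega(N^{2/3})$ bound for all nonconstant monotone transitive functions of $N$ variables. For bipartite properties this is $\Omega((pq)^{2/3})$.

The closest earlier result is the recent one of Sun and Wang \cite{sw}. They prove $\Omega(n^{3/2})$ for graph properties, and $\Omega(\max\{q,p\sqrt q\})$ for bipartite properties with $p\le q$. If $p=q^{a}$, their exponent of $q$ is $\max\{1,a+\frac12\}$ and ours is $1+\frac a3$. Theorem~\ref{thm:main} is stronger for every $0<a<3/4$. At $p=\sqrt q$, for example, it gives $q^{7/6}$ in place of $q$. We do not prove Conjecture~\ref{conj:yk}, and we improve nothing for $p\ge q^{3/4}$ or for general graphs.

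Our game resembles the one in the work of Gilmer, Kouck\'y and Saks \cite{gks} on the sensitivity conjecture. In their game Alice fills an array in an order imposed on her, and Bob must locate the last entry written. A function supplies Alice with a strategy, namely to keep it at full degree. From then on the function is forgotten and only the strategy is studied. Drucker \cite{drucker} found the same game independently and proposed a version in which Bob has few queries. Kothari \cite{kothari} recently bounded the randomized complexity of evasive functions by choosing the order in which such an adversary must answer. In our game the order is one on rows, and the function tells Alice which columns to keep.

Lemma~\ref{lem:light}, which supplies her first array, is a version of the lexicographic argument of Yao and Hajnal \cite{yao91,hajnal}, and we claim no novelty for it. The lower bound for monotone protocols in \cite{gks} likewise proceeds by rearranging a lexicographically least object. What is new here is the game and its analysis, which take the place of graph packing. The analysis uses two standard devices: an encoding argument, and the online rounding of fractional covers by counters.

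\subsection{Outline of the Paper}

Section~\ref{sec:connection} proves Proposition~\ref{prop:connection}. Section~\ref{sec:arrays} gives two lower bounds on the cost of locating a single array. Section~\ref{sec:game} combines them to prove Theorem~\ref{thm:game}. Section~\ref{sec:variants} treats two variants of the main theorem, one of which confirms Conjecture~\ref{conj:yk} for a class of properties.

\section{Connection between Graph Properties and the Game}\label{sec:connection}

We identify a column with the set of rows in which it has a 1, and we call $x$ a \emph{1-input} of $g$ if $g(x)=1$. We begin with two facts about randomized algorithms.

\begin{lemma}\label{lem:differ}
Suppose an algorithm computes $g$ with error at most $1/3$, and $g(x)\ne g(y)$. Then on input $x$ it reads an entry where $x$ and $y$ differ with probability at least $1/3$. In particular, at any input there are at most $3R(g)$ entries whose individual flips change the value of $g$.
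\end{lemma}

\begin{proof}
With the same coins, the runs on $x$ and $y$ coincide until such an entry is read. The two acceptance probabilities differ by at least $1/3$. The last statement follows by linearity of expectation.
\end{proof}

\begin{lemma}\label{lem:hidden}
Let $y$ be an array and let $B_1,\ldots,B_k$ be disjoint sets of entries. Let $y^b$ be $y$ with the entries of $B_b$ flipped. Suppose that for every $b$, an algorithm run on $y^b$ reads an entry of $B_b$ with probability at least $1/3$. If $b$ is uniformly random, then the expected number of queries it makes in $B_1\cup\cdots\cup B_k$ on input $y^b$ is at least $k/18$.
\end{lemma}

\begin{proof}
Fix the coins, and suppose that the run on $y$ enters $r$ of the sets. The runs on $y$ and $y^b$ make the same queries up to and including the first query in $B_b$. So one of them enters $B_b$ exactly when the other does, and averaging over the coins gives $\mathbb E[r]\ge k/3$.

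If $B_b$ is the $s$-th set entered on $y$, then the run on $y^b$ makes at least $s$ queries in the union. The average over $b$ is therefore at least $(1+\cdots+r)/k\ge r^2/(2k)$. Finally, $\mathbb E[r^2]\ge k^2/9$.
\end{proof}

\subsection{Covering Functions}

Call a function $g:\{0,1\}^{p\times q}\to\{0,1\}$ \emph{covering} if
\begin{itemize}
\item $g$ is monotone and invariant under shuffles,
\item $g$ is 1 on the all-ones array, and
\item $g$ is 0 on every array that has a zero row.
\end{itemize}
No symmetry among the rows is required. If we fix some of the rows, but not all, to be all ones, then the resulting function of the other rows is again covering.

\begin{lemma}\label{lem:covering}
Let $f$ be a nontrivial monotone property of $p\times q$ bipartite graphs. There is a covering function $g$ on $p'>p/2$ rows and $q$ columns with $R(g)\le R(f)$.
\end{lemma}

\begin{proof}
Write $\bar x$ for the entrywise complement of $x$, and let $f^*(x)=1-f(\bar x)$. Then $f^*$ is also a nontrivial monotone property, and $R(f^*)=R(f)$. Let $\rho(f)$ be the least number of nonzero rows in a 1-input of $f$.

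Suppose $\rho(f)+\rho(f^*)\le p$. After permuting rows we get a 1-input $x$ of $f$ and a 1-input $y$ of $f^*$ whose sets of nonzero rows are disjoint. Then $x\le\bar y$, so $f(\bar y)=1$. This contradicts $f^*(y)=1$.

Exchanging $f$ and $f^*$ if necessary, we may thus assume $\rho(f)>p/2$. Take a 1-input with exactly $\rho(f)$ nonzero rows, and fix all the other rows to zero. The restriction $g$ is covering, by the definition of $\rho(f)$.
\end{proof}

A covering function tells Alice how to play.

\begin{lemma}\label{lem:protocol}
Let $g$ be a covering function on $p\times q$ arrays. If $g$ has a 1-input whose columns have weight at most $\Delta\le p$, then $C(p,q,\Delta)\le R(g)$.
\end{lemma}

\begin{proof}
For a nonempty set $S$ of rows, let $g_S$ be the covering function obtained by fixing the rows outside $S$ to all ones. When $S$ is the set of surviving rows, Alice holds an array $x$ such that
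\begin{equation}\label{eq:invariant}
g_S(x)=1,\text{ and erasing any one nonzero column of $x$ makes $g_S$ equal to }0.
\end{equation}
To get her first array, she takes the given 1-input and erases nonzero columns one at a time for as long as she can keep the value 1. When a row is deleted, the rest of her array is a 1-input of the new $g_S$ by monotonicity, and she restores \eqref{eq:invariant} in the same way. Her array never has a zero row, because $g_S$ is covering.

Every shuffle of $x$ also satisfies \eqref{eq:invariant}. By Lemma~\ref{lem:differ}, an optimal algorithm for $g_S$ locates $x$. Hence $\loc(x)\le R(g_S)\le R(g)$.
\end{proof}

\subsection{Light Columns}

It remains to find a good starting array.

\begin{lemma}\label{lem:light}
Let $g$ be a covering function with $R(g)\le dq$. Then $g$ has a 1-input whose columns have weight at most $864\,d^2$.
\end{lemma}

\begin{proof}
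Fix all rows but one to all ones. What remains is a nonconstant threshold function of $q$ bits, and it has an input with more than $q/2$ sensitive entries. So $d\ge1/6$ by Lemma~\ref{lem:differ}.

Among all 1-inputs, choose $x$ to minimize first the largest column weight $\Delta$, then the number of columns of weight $\Delta$, and then the total number of 1's. Changing any 1 of $x$ to 0 gives a 0-input, so $x$ has at most $3dq$ ones. Put $\ell=\lfloor 6d\rfloor$. Then the number $m$ of columns of weight at most $\ell$ satisfies $m>q/2$. Let
\[
k=\Big\lfloor\frac{\Delta-2\ell}{2\ell+1}\Big\rfloor .
\]
We will show that $k<36d$. This suffices, because then
\[
\Delta<(k+2)(2\ell+1)\le(36d+2)(12d+1)\le 48d\cdot18d=864\,d^2 .
\]

We may assume $k\ge1$, so that $\Delta>\ell$. Let $c_0$ be the position of a column $N$ of weight $\Delta$. Let $c_1,\ldots,c_m$ be the positions of the columns $L_1,\ldots,L_m$ of weight at most $\ell$, and put $L_{m+1}=\emptyset$. For each $i\in\{1,\ldots,m\}$, fix $k$ disjoint subsets of $N\setminus(L_i\cup L_{i+1})$, each of size $2\ell+1$. Let $M_i$ be one of these subsets, chosen uniformly and independently for each $i$.

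Form a random array $z$ from $x$ by placing
\[
L_1\ \text{ in position } c_0,\qquad L_i\cup L_{i+1}\cup(N\setminus M_i)\ \text{ in position } c_i\quad(1\le i\le m),
\]
and leaving the other columns unchanged. Let $z_i$ be $z$ with $M_i$ added to the column in position $c_i$.

\begin{claim}
For all choices of $M_1,\ldots,M_m$ we have $g(z)=0$, and $g(z_i)=1$ for every $i$.
\end{claim}

\begin{proof}
The column of $z$ in position $c_0$ has weight at most $\ell<\Delta$. The one in position $c_i$, for $i\ge1$, has weight at most $2\ell+\Delta-(2\ell+1)<\Delta$. So $z$ has no column heavier than $\Delta$, and it has fewer columns of weight $\Delta$ than $x$ does. By the choice of $x$, we have $g(z)=0$.

In $z_i$, position $c_i$ contains $N$. For $j\le i$, position $c_{j-1}$ contains $L_j$. For $j>i$, position $c_j$ contains $L_j$. Hence $z_i$ is entrywise at least a shuffle of $x$, and $g(z_i)=1$.
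\end{proof}

Run an optimal algorithm for $g$ on $z$. Fix $i$ and condition on all $M_j$ with $j\ne i$. This determines $z_i$, and $z$ is obtained from $z_i$ by flipping one of $k$ disjoint sets of entries in position $c_i$, chosen uniformly. By the claim and Lemmas~\ref{lem:differ} and~\ref{lem:hidden}, the expected number of queries in position $c_i$ is at least $k/18$. Summing over $i$ gives $dq\ge mk/18>qk/36$, so $k<36d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connection}]
Take $g$ from Lemma~\ref{lem:covering}, so that $R(g)\le R(f)=dq$. Take the 1-input given by Lemma~\ref{lem:light}, let $\Delta$ be its largest column weight, and apply Lemma~\ref{lem:protocol}.
\end{proof}

\section{Lower Bounds for Single Arrays}\label{sec:arrays}

From here on no Boolean function is involved. We treat the $q$ columns of an array as distinct objects even when some of them are equal, so a random shuffle is a uniformly random one of $q!$ placements.

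The first lemma says that if no row is heavy, then Bob cannot locate many columns.

\begin{lemma}\label{lem:few}
Let $d>0$. Suppose that $\loc(x)\le dq$ and that every row of $x$ has at most $q/(1200d)$ ones. Then $x$ has at most $q/2$ nonzero columns.
\end{lemma}

\begin{proof}
Run an algorithm that locates $x$ with $T\le dq$ queries on a random shuffle. Say that a query \emph{discovers} a column if it is the first query to read a 1 in that column. Put $s=\lceil q/12\rceil$ and $a=q/(1200d)$.

Fix the coins. A placement on which there are at least $s$ discoveries can be described by three items:
\begin{enumerate}
\item the times of the first $s$ discoveries;
\item the column of $x$ discovered at each of these times;
\item the placement of the other $q-s$ columns.
\end{enumerate}
The first two items let us replay the run up to the $s$-th discovery. A query to a column already discovered has a known answer, and any other query returns 0 unless its time is listed. In particular, the row queried at each listed time is determined by the earlier data. The column discovered then has a 1 in that row, so there are at most $a$ choices for it. The replay also gives the positions of these $s$ columns.

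Using $\binom Ts\le(eT/s)^s$ and $q!/(q-s)!\ge(q/e)^s$, the probability of at least $s$ discoveries is at most
\[
\binom Ts\,a^s\,\frac{(q-s)!}{q!}\le\Big(\frac{e^2Ta}{sq}\Big)^{s}\le\Big(\frac{12e^2}{1200}\Big)^{s}\le\frac1{12}.
\]
So the expected number of discoveries is at most $(s-1)+q/12<q/6$. Each nonzero column is discovered with probability at least $1/3$, so there are at most $q/2$ of them.
\end{proof}

The second lemma says that if many columns are zero, then Bob's queries give a small fractional set of rows that meets every nonzero column.

\begin{lemma}\label{lem:cover}
Suppose that $\loc(x)\le dq$ and that $x$ has at most $q/2$ nonzero columns. Then there are numbers $w_i\in[0,1]$, one for each row, such that
\[
\sum_i w_i\le36d,\qquad\text{and}\qquad\sum_{i\in h}w_i\ge1\ \text{ for every nonzero column }h .
\]
\end{lemma}

\begin{proof}
Run an algorithm that locates $x$ with at most $dq$ queries on a random shuffle. Let $\lambda_i$ be the expected number of queries in row $i$. Then $\sum_i\lambda_i\le dq$.

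Fix a nonzero column $h$, and condition on the positions of all the other nonzero columns. The position of $h$ is then uniform among the $k\ge q/2$ remaining positions, and the rest of those positions hold zero columns. Apply Lemma~\ref{lem:hidden}, taking for $y$ the shuffled array with $h$ erased. For the sets $B_b$ take the entries in the rows of $h$ at each of the $k$ positions. We get $\sum_{i\in h}\lambda_i\ge k/18\ge q/36$.

Now put $w_i=\min\{1,36\lambda_i/q\}$.
\end{proof}

\section{The Cost of the Game}\label{sec:game}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
The upper bound is the block protocol from the introduction. For the lower bound, fix a protocol of cost $dq$. Its arrays are nonzero, so $d>0$. We will show that $p\le1272\,d\Delta$.

We build the permutation $\sigma$ while watching Alice's moves. This is legitimate because she is deterministic and each move depends only on the rows sent so far. Every array we meet has $\loc(x)\le dq$.

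\smallskip
\emph{First phase.} Call a row \emph{heavy} if it has more than $q/(1200d)$ ones in Alice's first array. That array has at most $q\Delta$ ones, so there are at most $1200\,d\Delta$ heavy rows. If every row is heavy, we are done. Otherwise we send her the heavy rows.

Erasing creates no 1's, so Lemma~\ref{lem:few} applies to the array she then holds. It has at most $q/2$ nonzero columns, and the same is true of every later array. Let $p_2\ge1$ be the number of rows that are left.

\smallskip
\emph{Second phase.} Give each of these $p_2$ rows a counter, initially 0, and play in rounds. In each round, apply Lemma~\ref{lem:cover} to Alice's current array, and add $w_i$ to the counter of each surviving row $i$. If every surviving row now has a counter of at least 1, stop. Otherwise send Alice, one at a time, the surviving rows whose counters are at least 1, and begin the next round. At least one row survives, so these are legal moves of the game.

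\begin{claim}
Fewer than $2\Delta$ rounds are played.
\end{claim}

\begin{proof}
A counter is raised only when it is below 1, and it is raised by at most 1. So every counter stays below 2.

Suppose that round $r$ is played. Alice's array at the start of this round has a nonzero column, because it has at least one row and no zero row. Erasures are permanent, so this column was nonzero at the start of each of the rounds $1,\ldots,r$. Let $h$ be the set of rows in which it had a 1 at the start of the phase. In each of the $r$ rounds, the sum of the counters of the rows in $h$ rose by at least 1. Hence $r<2|h|\le2\Delta$.
\end{proof}

So the phase stops. At that point all $p_2$ counters are at least 1, while each round has added at most $36d$ to their sum. Therefore $p_2\le72\,d\Delta$, and
\[
p\le1200\,d\Delta+72\,d\Delta=1272\,d\Delta .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main} as well.

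\section{Two Variants of the Main Theorem}\label{sec:variants}

If light columns are given to us, then Lemma~\ref{lem:light} is not needed and the bound is stronger.

\begin{corollary}\label{cor:bounded}
Let $f$ be a nontrivial monotone property of $p\times q$ bipartite graphs. Suppose that no graph with the property has an isolated vertex on the side of size $p$. Suppose also that some graph with the property has all degrees at most $\Delta$ on the side of size $q$. Then $R(f)\ge pq/(1272\,\Delta)$.
\end{corollary}

\begin{proof}
The function $f$ is covering, and we may assume $\Delta\le p$. Apply Lemma~\ref{lem:protocol} and Theorem~\ref{thm:game}.
\end{proof}

For bounded $\Delta$ this is the conjectured $\Omega(pq)$. No assumption is made about the degrees on the side of size $p$.

The symmetry among the rows was used only in Lemma~\ref{lem:covering}, and most of it can be dropped.

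\begin{corollary}
Let $f:\{0,1\}^{p\times q}\to\{0,1\}$ be nonconstant and monotone. Suppose that $f$ is invariant under shuffles and under some transitive group of row permutations. Then $R(f)\ge q\,p^{1/6}/104$.
\end{corollary}

\begin{proof}
Use the notation from the proof of Lemma~\ref{lem:covering}. Take 1-inputs of $f$ and $f^*$ with $\rho(f)$ and $\rho(f^*)$ nonzero rows, and apply a random element of the group to one of them. The expected number of rows that are nonzero in both is $\rho(f)\rho(f^*)/p$. As before, there is always at least one such row. So $\rho(f)\rho(f^*)\ge p$, and we obtain a covering function $g$ on $p'\ge\sqrt p$ rows with $R(g)\le R(f)$.

Put $d=R(f)/q$. Lemmas~\ref{lem:protocol} and~\ref{lem:light} and Theorem~\ref{thm:game} give $p'\le1272\cdot864\,d^3<(104\,d)^3$.
\end{proof}

Since Theorem~\ref{thm:game} is tight, a better analysis of the game cannot raise the exponent in Theorem~\ref{thm:main}. One way to raise it would be to strengthen Lemma~\ref{lem:light}. Columns of weight $O(d)$ there would give $R(f)=\Omega(q\sqrt p)$, which is at least as strong as the bipartite bound of \cite{sw} for all $p\le q$. We have not been able to prove this.

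\end{document}
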